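\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Failure of $L^p$-boundedness of wave operators\\ on lattices and in anisotropic media\footnote{2020 Mathematics Subject Classification 35P25, 42B15, 47A40, 81U20.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the wave operators for $H_0=p_0(D)$ and $H=H_0+V$ on $\R^d$ or $\Z^d$, where $d\geq2$ and $V$ is short-range. We prove that if one of them is bounded on $L^p$ for a single $p\neq2$, then the scattering matrix commutes with an explicit function $\kappa$ on the energy surface. For anisotropic $p_0$ this forces the scattering matrix to be the identity. The obstruction is sharp for convex energy surfaces. As the main application we show that Yajima's $L^p$-boundedness theorem, which is true on $\Z$, fails completely on lattices of higher dimension: for every non-zero real potential $V(n)=O(|n|^{-d-\varepsilon})$, the wave operators of the discrete Schr\"odinger operator are bounded on $\ell^p(\Z^d)$ only for $p=2$.
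\end{abstract}

\section{Introduction}

Let $d\geq2$, let $X$ be $\R^d$ or $\Z^d$, and let $M$ be the dual group, that is, $\R^d$ or $\T^d=(\R/2\pi\Z)^d$. We fix a smooth function $p_0:M\to\R$ whose gradient $v=\nabla p_0$ is non-zero almost everywhere. If $M=\R^d$, we require $|p_0(\xi)|\to\infty$ as $|\xi|\to\infty$. On $L^2(X)$ we consider
\[
H_0=p_0(D),\qquad H=H_0+V,
\]
where $V$ is a real measurable function such that
\begin{equation}\label{eq-sr}
|V(x)|\leq C\jap{x}^{-\mu}\quad\text{with some }\mu>1.
\end{equation}
The wave operators and the scattering operator are
\[
W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0},\qquad S=W_+^*W_-.
\]
Let $\cT$ be the set of critical values of $p_0$. For $\lambda\notin\cT$ we equip the energy surface $\Sigma_\lambda=p_0^{-1}(\lambda)$ with the measure $m_\lambda$ determined by $d\xi=dm_\lambda\,d\lambda$. In the Fourier representation $S$ is the direct integral of the scattering matrices $S(\lambda)$, which act on $L^2(\Sigma_\lambda,m_\lambda)$.

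We call $\xi\in M$ \emph{curved} if $v(\xi)\neq0$ and the energy surface through $\xi$ has non-zero Gaussian curvature at $\xi$. At such a point the linear system
\begin{equation}\label{eq-kappa}
p_0''(\xi)w=\kappa\,v(\xi),\qquad v(\xi)\cdot w=1
\end{equation}
has a unique solution $(w,\kappa)\in\R^d\times\R$, and this defines a smooth function $\kappa(\xi)$. It is the derivative of $\log|v|$ with respect to the energy when the direction of $v$ is kept fixed. If the Hessian $p_0''$ is invertible, then $1/\kappa=v\cdot(p_0'')^{-1}v$.

Our main theorem says that $L^p$-boundedness turns $\kappa$ into a conserved quantity of the scattering process.

\begin{thm}\label{thm-main}
Let $\chi\in C_0^\infty(\R\setminus\cT)$ be real-valued, and suppose that almost every point of $M_\chi=\{\xi\mid\chi(p_0(\xi))\neq0\}$ is curved. Let $A$ be one of $W_+$, $W_-$, $S$, and suppose that $\chi(H_0)A\chi(H_0)$ is bounded on $L^p(X)$ for some $p\in[1,\infty]$, $p\neq2$. Then, for almost every $\lambda$ with $\chi(\lambda)\neq0$:
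\begin{enumerate}
\item[{\rm(1)}] $S(\lambda)$ commutes with the multiplication by $\kappa$;
\item[{\rm(2)}] $S(\lambda)=1$, provided $d\kappa\wedge dp_0\neq0$ almost everywhere in $M_\chi$.
\end{enumerate}
\end{thm}

Since $\chi(H_0)$ is the convolution with a rapidly decreasing function, the boundedness assumption holds whenever $A$ itself is bounded on $L^p(X)$. For convex energy surfaces, the variation of $\kappa$ is the only obstruction.

\begin{thm}\label{thm-converse}
Let $X=\R^d$, let $V$ be a Schwartz function, and let $I\subset\R\setminus\cT$ be an open interval. Suppose that for every $\lambda\in I$ the surface $\Sigma_\lambda$ bounds a convex body, all its points are curved, and $\kappa$ is constant on it. Then $\chi(H_0)W_\pm\chi(H_0)$ are bounded on $L^p(\R^d)$ for all $p\in[1,\infty]$ and $\chi\in C_0^\infty(I\setminus\sigma_p(H))$.
\end{thm}

The case we are most interested in is the discrete Schr\"odinger operator,
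\begin{equation}\label{eq-square}
X=\Z^d,\qquad p_0(\xi)=\sum_{j=1}^d(1-\cos\xi_j).
\end{equation}
We say that $V$ is a \emph{symbol} if it is the restriction to $X$ of a real function $\tilde V\in C^\infty(\R^d)$ with
\begin{equation}\label{eq-symbol}
|\partial^\alpha\tilde V(x)|\leq C_\alpha\jap{x}^{-\mu-|\alpha|}\quad\text{for all }\alpha.
\end{equation}

\begin{thm}\label{thm-lattice}
Assume \eqref{eq-sr} and \eqref{eq-square}, with $d\geq2$. If $S\neq1$, then none of $W_+$, $W_-$, $S$ is bounded on $\ell^p(\Z^d)$ for any $p\in[1,\infty]$, $p\neq2$. Moreover, $S\neq1$ whenever $V\neq0$ and one of the following holds:
\begin{enumerate}
\item[{\rm(a)}] $\mu>d$;
\item[{\rm(b)}] $V$ does not change sign outside a finite set;
\item[{\rm(c)}] $d\geq3$ and $V$ is a symbol.
\end{enumerate}
\end{thm}

For short-range potentials outside the classes (a)--(c), we do not decide whether $S=1$ is possible with $V\neq0$.

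\bigskip
The $L^p$ theory of wave operators goes back to Yajima \cite{Ya1}. He proved that for $-\Delta+V$ on $\R^d$, $d\geq3$, they are bounded on every $L^p$ if $V$ is sufficiently regular and decaying and zero is neither an eigenvalue nor a resonance. The intertwining property then carries $L^p$--$L^q$ estimates for functions of $H_0$ over to the continuous part of $H$, which has made the theorem a basic tool for dispersive equations. It was extended, for $1<p<\infty$, to $d=2$ in \cite{Ya2} and to $d=1$ in \cite{We,DF}. We refer to \cite{BS} for structure formulas, to \cite{EG} for powers of the Laplacian, and to \cite{CMY} for recent work on the endpoints. The counterexamples known in this theory come from threshold singularities, endpoint exponents or rough potentials (see, e.g., \cite{EGG}).

For discrete Schr\"odinger operators, Cuccagna \cite{Cu} proved that the wave operators are bounded on $\ell^p(\Z)$, $1<p<\infty$, for sufficiently decaying potentials. On lattices of higher dimension there are weighted decay estimates \cite{KKV}, uniform resolvent estimates \cite{TT} and, recently, resolvent expansions at all the thresholds for $d=3$ \cite{CHY}. To our knowledge, it has been open whether the wave operators on $\Z^d$, $d\geq2$, are bounded on $\ell^p$ for $p\neq2$. Theorem~\ref{thm-lattice} answers this question in the negative for every such $p$. The failure is not caused by thresholds or by flat points of the Fermi surface. It occurs in every energy window in which there is any scattering, and already for an arbitrarily weak potential supported at one site.

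Our setting and notation follow the work of Nakamura \cite{Na}. There the Fourier space $M$ is taken as the base manifold and $x$ as the cotangent variable, so that lattices and Euclidean spaces are treated alike and $S(\lambda)$ becomes a pseudodifferential operator on $\Sigma_\lambda$. In this picture the outgoing waves are singularities along the half-lines $\{(tv(\xi),\xi)\mid t>0\}$, $\xi\in\Sigma_\lambda$. We test the wave operators on states that concentrate on these half-lines at $t\approx T$, with energy width $T^{-1/2}$. Their radial profile turns out to be a solution of the one-dimensional free Schr\"odinger equation, evaluated at the ``time'' $\kappa(\xi)$. Scattering changes $\xi$ but not the solution. If $\kappa$ varies, we can choose the solution to be spread out in one set of directions and compressed in another, and this contradicts $L^p$-boundedness.

The compression is produced by a Besicovitch set, an idea due to Fefferman \cite{Fe}. Kenig and Tomas \cite{KT} applied it to multipliers associated with the Schr\"odinger equation, and the explicit family of lines we use is that of Keich \cite{Ke}. Nakamura's formula for the symbol of $S(\lambda)$ gives the case (c) of Theorem~\ref{thm-lattice}, by an X-ray transform argument in the manner of Joshi and S\'a Barreto \cite{JS} and Weder and Yafaev \cite{WY}. The case (a) rests on trace formulas, which were studied for the lattice by Isozaki and Korotyaev \cite{IK}.

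\bigskip
Section~2 collects the facts on scattering matrices and energy surfaces that we need. The one-dimensional profiles are constructed in Section~3, and the test functions in Section~4. Theorems~\ref{thm-main} and \ref{thm-converse} are proved in Section~5. Section~6 gives conditions under which $S\neq1$. Differential operators are treated in Section~7 and lattices in Section~8, where we complete the proof of Theorem~\ref{thm-lattice}.

We write $\mathcal Ff=\hat f$ for the unitary Fourier transform, with the kernel $e^{-ix\cdot\xi}$. Inner products are linear in the first entry, $\|\cdot\|_q$ is the $L^q$ norm, and $1/p+1/p'=1$. An operator $A$ on $L^2$ is bounded on $L^p$ if $\|Af\|_p\leq C\|f\|_p$ for $f\in L^2\cap L^p$. We put $R(z)=(H-z)^{-1}$ and $R_0(z)=(H_0-z)^{-1}$.

\section{Scattering matrices and energy surfaces}

Let $T(\lambda)$ be the restriction of functions on $M$ to $\Sigma_\lambda$. We write $V=J|V|$ with $J(x)\in\{1,-1\}$, and we set $Z(\lambda)=T(\lambda)\mathcal F|V|^{1/2}$. By \eqref{eq-sr} and the Sobolev trace theorem, $Z(\lambda)$ is a compact operator from $L^2(X)$ to $L^2(\Sigma_\lambda,m_\lambda)$, and it is locally H\"older continuous in $\lambda\notin\cT$. The operator $|V|^{1/2}R_0(z)$ is compact for $z\notin\R$. Hence the Kato--Kuroda theory applies, and gives the following (see \cite{Ku} and \cite[Chapters 4, 5 and 7]{Yaf}).

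\begin{prop}\label{prop-S}
The wave operators exist and are complete. For almost every $\lambda$, the compact operator $K(\lambda)=|V|^{1/2}R(\lambda+i0)|V|^{1/2}$ exists as a norm limit, and
\begin{equation}\label{eq-S}
S(\lambda)=1-2\pi i\,Z(\lambda)\bigl(J-JK(\lambda)J\bigr)Z(\lambda)^*.
\end{equation}
In particular, $S(\lambda)-1$ is compact.
\end{prop}

A point $\xi$ is curved if and only if the bordered Hessian
\[
B(\xi)=\begin{pmatrix}p_0''(\xi)&v(\xi)\\ v(\xi)^{\mathsf T}&0\end{pmatrix}
\]
is invertible. This shows that \eqref{eq-kappa} is uniquely solvable, and that
\begin{equation}\label{eq-cramer}
\kappa=-\det p_0''/\det B.
\end{equation}
In local arguments on $\T^d$ we identify a small neighborhood with a subset of $\R^d$.

\begin{lem}\label{lem-phase}
Let $\xi_0\in\Sigma_\lambda$ be curved. There are a neighborhood $\Omega$ of $\xi_0$, a compact interval $I_0$ with $\lambda$ in its interior, and a closed convex cone $\Gamma$ with $v(\xi_0)$ in its interior, such that the following holds for $E\in I_0$ and $x\in\Gamma\setminus\{0\}$.
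\begin{enumerate}
\item[{\rm(1)}] The function $\xi\mapsto x\cdot\xi$ has exactly one critical point $\xi(E,x)$ on $\Sigma_E\cap\Omega$. It is non-degenerate and smooth in $(E,x)$, and $x=\tau(E,x)v(\xi(E,x))$ with $\tau>0$.
\item[{\rm(2)}] The critical value $h(E,x)=x\cdot\xi(E,x)$ is homogeneous of degree one in $x$, and
\begin{equation}\label{eq-h}
\partial_Eh=\tau,\qquad \partial_E^2h=-\kappa(\xi(E,x))\,\tau.
\end{equation}
\item[{\rm(3)}] If $a$ is smooth and supported in a fixed compact subset of $\Omega$, then for $|x|\geq1$
\[
\int_{\Sigma_E}e^{ix\cdot\xi}a(\xi)\,dm_E=|x|^{-(d-1)/2}e^{ih(E,x)}\alpha(E,x),
\]
where $|\partial_E^k\alpha|\leq C_k\|a\|_{C^{N_k}}$ for every $k\geq0$, with some $N_k$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\xi\mapsto(p_0(\xi),v(\xi)/|v(\xi)|)$ is a diffeomorphism near $\xi_0$, which gives (1). Differentiating $p_0(\xi(E,x))=E$ and $x=\tau v(\xi(E,x))$ with respect to $E$, we get
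\[
v\cdot\partial_E\xi=1,\qquad p_0''\,\partial_E\xi=-(\partial_E\tau/\tau)\,v.
\]
The first identity implies $\partial_Eh=x\cdot\partial_E\xi=\tau$, and comparison with \eqref{eq-kappa} gives $\partial_E\tau=-\kappa\tau$. The assertion (3) is the stationary phase theorem with the parameters $E$ and $x/|x|$; see \cite[Section 7.7]{Ho}.
\end{proof}

\section{Besicovitch type wave packets}

Let $U(t)$ be the free Schr\"odinger group on the line,
\[
U(t)g(s)=(2\pi)^{-1/2}\int e^{i(s\sigma-t\sigma^2/2)}\hat g(\sigma)\,d\sigma.
\]

\begin{lem}\label{lem-besicovitch}
Let $p\in[1,\infty]$, $p\neq2$, and let $J_1,J_2\subset\R$ be disjoint compact intervals. For every $\varepsilon>0$ there is $g\neq0$ with $\hat g\in C_0^\infty(\R)$ such that
\[
\sup_{t\in J_1}\|U(t)g\|_p\cdot\sup_{t\in J_2}\|U(t)g\|_{p'}\leq\varepsilon\|g\|_2^2.
\]
\end{lem}

\begin{proof}
By symmetry we may assume $p>2$. With $\vartheta=1-2/p>0$ we have $\|u\|_p\leq\|u\|_\infty^\vartheta\|u\|_2^{1-\vartheta}$ and $\|u\|_{p'}\leq\|u\|_1^\vartheta\|u\|_2^{1-\vartheta}$, so it is enough to treat $p=\infty$. Applying $U(t_0)$, a dilation or the complex conjugation to $g$ translates, dilates or reflects the time axis. We may therefore assume
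\[
J_2\subset[0,1-\eta],\qquad J_1\subset[1+\eta,\eta^{-1}]
\]
with some $\eta>0$.

Fix $\varphi$ with $\hat\varphi\in C_0^\infty((-\frac12,\frac12))$ and $\|\varphi\|_2=1$. For a large integer $N$ and $e=(e_1,\dots,e_N)\in\{0,1\}^N$, put
\[
\theta_e=\sum_{l=1}^Ne_l2^{N-l},\qquad y_e=-\sum_{l=1}^N\frac lN\,e_l2^{N-l},
\]
and let
\[
g=\sum_eg_e,\qquad g_e(s)=e^{i\theta_es}\varphi(s-y_e).
\]
The $\theta_e$ are distinct integers. Hence the $g_e$ are orthonormal, and $\|g\|_2^2=2^N$. By the Galilei invariance,
\[
|U(t)g_e(s)|=|(U(t)\varphi)(s-z_e(t))|,\qquad
z_e(t)=\sum_{l=1}^N\Bigl(t-\frac lN\Bigr)e_l2^{N-l}.
\]
The functions $U(t)\varphi$, $0\leq t\leq\eta^{-1}$, form a bounded set of the Schwartz space. The constants below do not depend on $N$.

Let $t\in J_1$. Then the numbers $c_l=t-l/N$ decrease with $l$ and are at least $\eta$. If $k$ is the first index at which $e$ and $e'$ differ, then
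\[
|z_e(t)-z_{e'}(t)|\geq c_k2^{N-k}-c_k\sum_{l>k}2^{N-l}=c_k\geq\eta.
\]
The packets are thus uniformly separated, and $\|U(t)g\|_\infty\leq C$.

Let $t\in J_2$, and let $k$ be the integer part of $Nt$, so that $k\leq(1-\eta)N$. We have
\[
0\leq\sum_{l>k}\Bigl(\frac lN-t\Bigr)e_l2^{N-l}\leq\sum_{l>k}\frac{l-k}N2^{N-l}\leq\frac{2^{N-k+1}}N.
\]
Hence all the points $z_e(t)$ lie in $2^k$ intervals of length $2^{N-k+1}/N$, one for each choice of $e_1,\dots,e_k$. Let $F$ be the $\rho$-neighborhood of their union, with $\rho=2^{\eta N/2}$. Then
\[
|F|\leq2^{N+1}/N+2^{k+1}\rho\leq C2^N/N.
\]
The $L^1$ norm of $U(t)g$ outside $F$ is at most $C_j2^N\rho^{-j}$ for every $j$, and so it is bounded. On $F$ we use the Schwarz inequality, and we obtain
\[
\|U(t)g\|_1\leq|F|^{1/2}2^{N/2}+C\leq CN^{-1/2}\|g\|_2^2.
\]
It remains to take $N$ large.
\end{proof}

\section{Outgoing states}

Let $\lambda\notin\cT$, let $a\in C_0^\infty(M)$ be supported in $\{v\neq0\}$, and let $\hat g\in C_0^\infty(\R)$. For $T\geq1$ we define a function $f_T=f_T[a,g]$ on $X$ by
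\begin{equation}\label{eq-fT}
\hat f_T(\xi)=T^{1/4}e^{-iTp_0(\xi)}\,a(\xi)\,\hat g\bigl(T^{1/2}(p_0(\xi)-\lambda)\bigr).
\end{equation}
The norms $\|f_T\|_2$ are bounded as $T\to\infty$. The next lemma relates the other $L^q$ norms to $\kappa$.

\begin{lem}\label{lem-Lq}
Let $\xi_0\in\Sigma_\lambda$ be curved, and let $J_0$ be a compact interval with $\kappa(\xi_0)$ in its interior. There is a neighborhood $\Omega_0$ of $\xi_0$ such that, for $a\in C_0^\infty(\Omega_0)$ and $q\in[1,\infty]$,
\[
\limsup_{T\to\infty}T^{(d-\frac12)(\frac12-\frac1q)}\|f_T[a,g]\|_{L^q(X)}\leq C\sup_{t\in J_0}\|U(t)g\|_q.
\]
The constant $C$ may depend on $a$, but not on $g$.
\end{lem}

\begin{proof}
We use the notation of Lemma~\ref{lem-phase}. We shrink $\Gamma$ so that $\kappa(\xi(\lambda,x))\in J_0$ on $\Gamma\setminus\{0\}$. Then we choose $\Omega_0\Subset\Omega$ such that $p_0(\overline{\Omega_0})\subset I_0$ and $v(\overline{\Omega_0})$ lies in the interior of $\Gamma$.

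The inverse Fourier integral of \eqref{eq-fT} defines $f_T(x)$ for all $x\in\R^d$. We have $f_T=f_T*\phi$ with a fixed Schwartz function $\phi$, and hence $\|f_T\|_{\ell^q(\Z^d)}\leq C\|f_T\|_{L^q(\R^d)}$ by the Schur test. So it suffices to estimate the norm in $L^q(\R^d)$. Let
\[
D_T=\{x\in\Gamma\mid|\tau(\lambda,x)-T|\leq T^{5/8}\}.
\]

We first consider $x\notin D_T$. If $\xi$ is in the support of $\hat f_T$, then $|p_0(\xi)-\lambda|\leq C_gT^{-1/2}$. Since $\tau(p_0(\xi),v(\xi))=1$, this implies
\[
\tau(\lambda,Tv(\xi))=T+O(T^{1/2}).
\]
As $\tau(\lambda,\cdot)$ is Lipschitz continuous on $\Gamma$, it follows that $|x-Tv(\xi)|\geq cT^{5/8}$ for large $T$. Now $x-Tv(\xi)$ is the gradient of the phase $x\cdot\xi-Tp_0(\xi)$. Each derivative of the amplitude costs a factor $T^{1/2}$, so each integration by parts gains a factor $T^{1/2}/|x-Tv(\xi)|$. This factor is $O(T^{-1/8})$, and it is $O(T^{1/2}/|x|)$ if $|x|\geq CT$. Therefore
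\begin{equation}\label{eq-outside}
|f_T(x)|\leq C_{N,g}(T+|x|)^{-N},\qquad x\notin D_T,
\end{equation}
for every $N$.

Next let $x\in D_T$, so that $|x|$ is comparable to $T$. We write
\[
\tau(\lambda,x)=T+T^{1/2}s,\qquad \kappa_x=\kappa(\xi(\lambda,x))\in J_0,
\]
where $|s|\leq T^{1/8}$. We integrate first over $\Sigma_E$, by Lemma~\ref{lem-phase} (3), and substitute $E=\lambda+T^{-1/2}\sigma$. This gives
\[
f_T(x)=(2\pi)^{-d/2}T^{-1/4}|x|^{-(d-1)/2}\int e^{i(h(E,x)-TE)}\alpha(E,x)\hat g(\sigma)\,d\sigma.
\]
On the support of $\hat g$ we have $\alpha(E,x)=\alpha(\lambda,x)+O(T^{-1/2})$. By \eqref{eq-h} and Taylor's formula,
\[
h(E,x)-TE=h(\lambda,x)-T\lambda+s\sigma-\kappa_x\sigma^2/2+O(T^{-3/8}).
\]
Since $\alpha$ is bounded and does not involve $g$, we obtain
\begin{equation}\label{eq-inside}
|f_T(x)|\leq CT^{\frac14-\frac d2}\bigl(|U(\kappa_x)g(s)|+C_gT^{-3/8}\bigr),\qquad x\in D_T,
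\end{equation}
with $C$ independent of $g$.

The number $\kappa_x$ depends only on $\omega=x/|x|$. In the coordinates $(s,\omega)$ on $D_T$ we have $dx\leq CT^{d-1/2}\,ds\,d\omega$. Thus \eqref{eq-inside} implies
\[
\|f_T\|_{L^q(D_T)}\leq CT^{(d-\frac12)(\frac1q-\frac12)}\Bigl(\sup_{t\in J_0}\|U(t)g\|_q+C_gT^{-1/4}\Bigr).
\]
Together with \eqref{eq-outside}, this proves the lemma.
\end{proof}

\begin{lem}\label{lem-cook}
We have $\|W_+f_T-f_T\|_2\to0$ as $T\to\infty$.
\end{lem}

\begin{proof}
For $t\geq0$, the function $e^{-itH_0}f_T$ is given by \eqref{eq-fT} with the phase $Tp_0$ replaced by $(T+t)p_0$. If $c>0$ is small and $|x|\leq c(T+t)$, then $|x-(T+t)v(\xi)|\geq c(T+t)$ on the support of $a$. Integration by parts as above shows that $e^{-itH_0}f_T(x)=O((T+t)^{-N})$ for these $x$ and every $N$. For the other $x$ we use \eqref{eq-sr}. Hence
\[
\|W_+f_T-f_T\|_2\leq\int_0^\infty\|Ve^{-itH_0}f_T\|_2\,dt\leq C\int_0^\infty(T+t)^{-\mu}dt\to0.\qedhere
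\]
\end{proof}

\section{$L^p$ properties of wave operators}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Replacing $(p_0,V)$ by $(-p_0,-V)$ interchanges $W_+$ and $W_-$, and changes $S$ to $S^*$ and $\kappa$ to $-\kappa$. So we may assume that $A$ is $W_-$ or $S$.

For $a,b\in C_0^\infty(M)$ we set
\[
F_{a,b}(E)=(S(E)a,b)_{L^2(\Sigma_E,m_E)}.
\]
Locally in $\R\setminus\cT$ this is bounded by $C\|a\|_\infty\|b\|_\infty$. By approximation from a countable dense family, almost every $\lambda$ is a Lebesgue point of $F_{a,b}$ for all $a$ and $b$ at once. We fix such a $\lambda$ with $\chi(\lambda)\neq0$. We may also assume that Proposition~\ref{prop-S} holds at $\lambda$ and, by the coarea formula, that almost every point of $\Sigma_\lambda$ is curved.

Let $\xi_1,\xi_2\in\Sigma_\lambda$ be curved points with $\kappa(\xi_1)\neq\kappa(\xi_2)$. We choose disjoint compact intervals $J_1,J_2$ which contain these two values in their interiors. Let $\Omega_1,\Omega_2$ be the corresponding neighborhoods from Lemma~\ref{lem-Lq}. We claim that
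\begin{equation}\label{eq-vanish}
F_{a,b}(\lambda)=0\quad\text{for }a\in C_0^\infty(\Omega_1),\ b\in C_0^\infty(\Omega_2).
\end{equation}

Let $\hat g\in C_0^\infty(\R)$, $f_T=f_T[a,g]$ and $f_T'=f_T[b,g]$. Since $\lambda$ is a Lebesgue point,
\[
(Sf_T,f'_T)=\int F_{a,b}(E)\,T^{1/2}\bigl|\hat g(T^{1/2}(E-\lambda))\bigr|^2dE\to F_{a,b}(\lambda)\|g\|_2^2
\]
as $T\to\infty$. By Lemma~\ref{lem-cook},
\[
(W_-f_T,f'_T)=(W_-f_T,W_+f'_T)+o(1)=(Sf_T,f_T')+o(1).
\]
Moreover $\chi(H_0)f_T-\chi(\lambda)f_T\to0$ in $L^2$, and the same is true of $f'_T$. Thus, for both choices of $A$,
\[
\bigl(\chi(H_0)A\chi(H_0)f_T,f'_T\bigr)\to\chi(\lambda)^2F_{a,b}(\lambda)\|g\|_2^2.
\]
By assumption, the left-hand side is at most $C\|f_T\|_p\|f'_T\|_{p'}$ in absolute value. We apply Lemma~\ref{lem-Lq} with $q=p$ and with $q=p'$. The two powers of $T$ cancel, and we obtain
\[
\chi(\lambda)^2|F_{a,b}(\lambda)|\,\|g\|_2^2\leq C\sup_{t\in J_1}\|U(t)g\|_p\cdot\sup_{t\in J_2}\|U(t)g\|_{p'}
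\]
with $C$ independent of $g$. Now Lemma~\ref{lem-besicovitch} gives \eqref{eq-vanish}.

For $c\in\R$, let $P_c^+$ and $P_c^-$ be the multiplications by the characteristic functions of the open subsets $\{\kappa>c\}$ and $\{\kappa<c\}$ of $\Sigma_\lambda$. Smooth functions with compact support in these sets are dense in the ranges of $P_c^\pm$. Using sufficiently fine partitions of unity, we deduce from \eqref{eq-vanish} that
\[
P_c^+S(\lambda)P_c^-=P_c^-S(\lambda)P_c^+=0.
\]
We have $P_c^++P_c^-=1$ except for countably many $c$. Hence $S(\lambda)$ commutes with the spectral projections of $\kappa$, which is (1).

Under the assumption of (2), the differential of $\kappa|_{\Sigma_\lambda}$ is non-zero almost everywhere, for almost every $\lambda$. Then all the level sets of $\kappa$ in $\Sigma_\lambda$ have measure zero, and the multiplication by $\kappa$ has no eigenvectors. On the other hand, $(S(\lambda)-1)^*(S(\lambda)-1)$ is compact and commutes with $\kappa$. If it had a non-zero eigenvalue, the eigenspace would be a finite dimensional reducing subspace for $\kappa$, and would contain an eigenvector of $\kappa$. Hence $S(\lambda)=1$.
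\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-converse}]
Changing the signs of $p_0$ and $V$ if necessary, we may assume that $v$ points outward on $\Sigma_E$, $E\in I$. The function $h$ of Lemma~\ref{lem-phase} is then the support function $h(E,x)=\max_{\xi\in\Sigma_E}x\cdot\xi$. Since $\kappa$ depends only on $E$, we can integrate \eqref{eq-h}, and we find
\begin{equation}\label{eq-parallel}
h(E,x)=h_0(x)+k(E)h_1(x).
\end{equation}
Here $k$ is smooth, $k'>0$, and $h_1$ is positive, smooth and homogeneous of degree one on $\R^d\setminus\{0\}$.

Let $t(\lambda)=V-VR(\lambda\mp i0)V$. For $s>j+1/2$, the operator $\jap{x}^{-s}R(\lambda\mp i0)\jap{x}^{-s}$ is of class $C^j$ in $\lambda\in I\setminus\sigma_p(H)$ \cite[Theorem 2.1]{Na}. Since $V$ decreases rapidly, $\jap{x}^st(\lambda)\jap{x}^s$ is a smooth family of bounded operators for every $s$. The stationary representation of the wave operators \cite[Chapter 5]{Yaf} is
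\[
W_\pm\chi(H_0)=\chi(H_0)-\int\chi(\lambda)R_0(\lambda\mp i0)\,t(\lambda)\,\delta(H_0-\lambda)\,d\lambda.
\]
Therefore $\chi(H_0)^2-\chi(H_0)W_\pm\chi(H_0)$ has the integral kernel
\[
L(x,y)=\iint\frac{\chi(E)\chi(\lambda)}{E-\lambda\pm i0}\,\bigl(t(\lambda)e_{\lambda,y},e_{E,x}\bigr)\,dE\,d\lambda,
\]
where
\[
e_{E,x}(z)=(2\pi)^{-d}\int_{\Sigma_E}e^{i(z-x)\cdot\xi}\,dm_E.
\]
We use a partition of unity and apply Lemma~\ref{lem-phase} (3), with the factor $e^{iz\cdot\xi}$ included in the amplitude. This gives
\[
e_{E,x}(z)=\jap{x}^{-(d-1)/2}\sum_{\nu=\pm1}e^{-i\nu h(E,\nu x)}\alpha_\nu(E,x,z),\qquad
|\partial_E^j\alpha_\nu|\leq C_j\jap{z}^{N_j},
\]
uniformly in $x$ and in $E$ near the support of $\chi$. The non-stationary contributions, and the case $|x|\leq1$, are absorbed in $\alpha_\nu$.

We insert \eqref{eq-parallel} and change the variables to $u=k(E)-k(\lambda)$ and $u'=k(\lambda)$. Then $L(x,y)$ becomes a sum over $\nu,\nu'=\pm1$ of terms of the form
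\[
(\jap{x}\jap{y})^{-(d-1)/2}\iint e^{iu\rho+iu'(\rho-\rho')}\frac{\beta_{x,y}(u,u')}{u\pm i0}\,du\,du'.
\]
Here $\rho=\nu h_1(\nu x)$, $\rho'=\nu'h_1(\nu'y)$, and the $\beta_{x,y}$ form a bounded set of $C_0^\infty(\R^2)$. We integrate by parts in $u'$, and use the fact that $(u\pm i0)^{-1}$ has a bounded Fourier transform. For every $N$ we obtain
\[
|L(x,y)|\leq C_N(\jap{x}\jap{y})^{-(d-1)/2}\sum_{\nu,\nu'}\jap{h_1(\nu x)-h_1(\nu'y)}^{-N}.
\]
In polar coordinates we see that $\int|L(x,y)|\,dy$ and $\int|L(x,y)|\,dx$ are bounded. The theorem follows from the Schur test.
\end{proof}

\section{Non-triviality of scattering matrices}

To deduce unboundedness from Theorem~\ref{thm-main}, we have to know that $V$ does scatter. We give three criteria.

\begin{lem}\label{lem-sign}
Suppose that almost every point of $M$ is curved. If $X=\R^d$, let $V\neq0$ be of constant sign. If $X=\Z^d$, let $V$ have infinite support and be of constant sign outside a finite set. Then $S(\lambda)\neq1$ for almost every $\lambda\in p_0(M)$.
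\end{lem}

\begin{proof}
We can choose $J$ so that it differs from $1$ or $-1$ by an operator of finite rank. Suppose $S(\lambda)=1$, and let $P$ be the orthogonal projection onto the closure of the range of $Z(\lambda)^*$. By \eqref{eq-S} we have $P(J-JK(\lambda)J)P=0$. Hence $P$ is compact, that is, $Z(\lambda)$ has finite rank.

If $X=\R^d$, then $Z(\lambda)^*u$ is the product of $|V|^{1/2}$ and the inverse Fourier transform of $u\,dm_\lambda$, which is real analytic. So $Z(\lambda)^*$ is injective, a contradiction.

If $X=\Z^d$, then the range of $Z(\lambda)$ contains $e^{-in\cdot\xi}$ for every $n$ with $V(n)\neq0$. These functions have the same positive norm in $L^2(\Sigma_\lambda,m_\lambda)$. For almost every $\lambda$, almost every point of $\Sigma_\lambda$ is curved, and then they tend weakly to zero as $|n|\to\infty$, by the stationary phase theorem. This is impossible in a finite dimensional space.
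\end{proof}

The second criterion uses the following theorem of Nakamura \cite[Theorem 1.1 and Sections 6, 7]{Na}. If $V$ is a symbol and $\lambda\notin\cT\cup\sigma_p(H)$, then $S(\lambda)$ is a pseudodifferential operator on $\Sigma_\lambda$, and its symbol is $e^{-i\psi}$ modulo $S^{-\mu}_{1,0}$, where
\[
\psi(x,\xi)=\int_{-\infty}^\infty\tilde V(x+tv(\xi))\,dt,\qquad\xi\in\Sigma_\lambda,\ x\perp v(\xi).
\]

\begin{lem}\label{lem-symbol}
Let $d\geq3$ and let $V$ be a symbol. Suppose that there is a set of energies $\lambda$ of positive measure for which $S(\lambda)=1$ and every line in $\R^d$ is parallel to $v(\xi)$ for some $\xi\in\Sigma_\lambda$. Then $\tilde V$ is a Schwartz function.
\end{lem}

\begin{proof}
It suffices to show that \eqref{eq-symbol} holds with $\mu+1/4$ in place of $\mu$, since the argument can then be repeated.

We apply Nakamura's theorem at one of the given energies, and get $|e^{-i\psi}-1|\leq C\jap{x}^{-\mu}$. As $\psi=O(\jap{x}^{1-\mu})$ tends to zero at infinity, it follows that $|\psi|\leq C\jap{x}^{-\mu}$. Thus
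\begin{equation}\label{eq-xray}
\Bigl|\int_\ell\tilde V\Bigr|\leq C\jap{\dist(0,\ell)}^{-\mu}\quad\text{for every line }\ell\subset\R^d.
\end{equation}

Let $r=|x|\geq1$. Since $d\geq3$, there are orthonormal vectors $\omega_1,\omega_2$ perpendicular to $x$. We set
\[
u(y)=r^\mu\tilde V(x+ry_1\omega_1+ry_2\omega_2),\qquad y\in\R^2.
\]
Then $|\partial^\alpha u(y)|\leq C_\alpha\jap{y}^{-\mu-|\alpha|}$ uniformly in $x$. In particular $u\in L^2(\R^2)$, and $\Delta u$ and $\Delta^2u$ are bounded in $L^1(\R^2)$. By \eqref{eq-xray}, the Radon transform of $u$ satisfies
\[
|\mathcal Ru(\theta,s)|\leq Cr^{-1}\jap{s}^{-\mu},
\]
which is integrable in $s$. We apply the Fourier slice theorem to $\Delta u$ and use $\mathcal R\Delta u=\partial_s^2\mathcal Ru$. This shows $|\hat u(k)|\leq Cr^{-1}$ for almost every $k$. We also have $|\hat u(k)|\leq C|k|^{-4}$. Hence
\[
|u(0)|\leq C\int_{\R^2}\min(r^{-1},|k|^{-4})\,dk\leq Cr^{-1/2}.
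\]
This means that $|\tilde V(x)|\leq C\jap{x}^{-\mu-1/2}$. Finally, we rescale the ball with center $x$ and radius $|x|/2$ to the unit ball, and use the interpolation inequality $\|f\|_{C^j}^2\leq C_j\|f\|_{C^0}\|f\|_{C^{2j}}$. Together with \eqref{eq-symbol}, it gives $|\partial^\alpha\tilde V(x)|\leq C_\alpha\jap{x}^{-\mu-1/4-|\alpha|}$.
\end{proof}

\begin{lem}\label{lem-det}
Let $X=\Z^d$, and suppose that all the critical points of $p_0$ are non-degenerate. Assume either that $V$ is rapidly decreasing, or that $p_0$ is given by \eqref{eq-square} and $\mu>d$. If $S=1$, then $V=0$.
\end{lem}

\begin{proof}
The operator $V$ is of trace class. We consider the perturbation determinant
\[
\mathcal D(z)=\det(1+Q(z)),\qquad Q(z)=|V|^{1/2}R_0(z)|V|^{1/2}J.
\]
Let $c_1,\dots,c_r$ be the critical points of $p_0$, and let $\Lambda(z)=\log(e+1/\dist(z,\cT))$. We first prove
\begin{equation}\label{eq-detbound}
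|\mathcal D(z)|\leq C\Lambda(z)^r,\qquad z\notin\R.
\end{equation}
Since $\mathcal D(\bar z)=\overline{\mathcal D(z)}$, we may assume $\operatorname{Im}z>0$.

The operator $R_0(z)$ is the convolution with
\[
G(n,z)=i\int_0^\infty e^{itz}u_t(n)\,dt,\qquad u_t(n)=(2\pi)^{-d}\int_{\T^d}e^{i(n\cdot\xi-tp_0(\xi))}d\xi.
\]
We apply the stationary phase theorem with the amplitude $e^{in\cdot\xi}$. There are constants $\gamma_j$ and $N$ such that, for $t\geq1$,
\begin{equation}\label{eq-ut}
u_t(n)=t^{-d/2}\sum_{j=1}^r\gamma_je^{i(n\cdot c_j-tp_0(c_j))}+O\bigl(\jap{n}^Nt^{-d/2-1}\bigr).
\end{equation}
Let $G_0$ be the contribution to $G$ of the sum in \eqref{eq-ut}, integrated over $t\geq1$, and let $G_1=G-G_0$. One integration by parts in the region $t\geq1/|z-p_0(c_j)|$ shows that $G_0$ is a linear combination of the functions $e^{in\cdot c_j}$ with coefficients $O(\Lambda(z))$. By \eqref{eq-ut} we have $|G_1(n,z)|\leq C\jap{n}^N$.

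In the case \eqref{eq-square} the last bound can be improved to
\begin{equation}\label{eq-G1}
|G_1(n,z)|\leq C\log(2+|n|).
\end{equation}
Indeed, let $b_t(l)=(2\pi)^{-1}\int_0^{2\pi}e^{i(l\theta+t\cos\theta)}d\theta$. Then $|u_t(n)|\leq|b_t(n_1)||b_t(n_2)|$. Since the Fourier transform of a Gaussian is positive and $|b_t(0)|\leq C\jap{t}^{-1/2}$, we have
\[
\int_\R e^{-t^2/T^2}|b_t(l)|^2dt\leq\int_\R e^{-t^2/T^2}|b_t(0)|^2dt\leq C\log(2+T)
\]
for all $l\in\Z$. Hence $\int_0^T|u_t(n)|\,dt\leq C\log(2+T)$. We use this bound with $T=\jap{n}^N$, and the remainder estimate in \eqref{eq-ut} for $t\geq\jap{n}^N$. This proves \eqref{eq-G1}.

We split $Q=Q_0+Q_1$ according to $G=G_0+G_1$. The operator $Q_0$ has rank at most $r$, and its trace norm is $O(\Lambda(z))$. Under either of our assumptions on $V$, the Hilbert--Schmidt norm of $Q_1$ is bounded uniformly in $z$, and so is $\tr Q_1=G_1(0,z)\sum_nV(n)$. Now $\det(1+Q_1+\zeta Q_0)$ is a polynomial in $\zeta$ of degree at most $r$. By Carleman's inequality
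\[
|\det(1+Y)|\leq\exp\bigl(|\tr Y|+\tfrac12\|Y\|_{HS}^2\bigr),
\]
it is uniformly bounded on the circle $|\zeta|=1/\Lambda(z)$. Cauchy's estimates for its coefficients give \eqref{eq-detbound}.

By the Birman--Krein formula \cite[Chapter 8]{Yaf},
\[
\det S(\lambda)=\mathcal D(\lambda-i0)/\mathcal D(\lambda+i0)
\]
for almost every $\lambda$ in the spectrum of $H_0$. If $S=1$, the two boundary values of $\mathcal D$ agree almost everywhere on $\R$. By \eqref{eq-detbound} and Morera's theorem, $\mathcal D$ is holomorphic outside the finite set $\cT$. Again by \eqref{eq-detbound}, the singularities at $\cT$ are removable. Since $\mathcal D(z)\to1$ at infinity, we conclude that $\mathcal D\equiv1$. But
\[
\log\mathcal D(z)=-z^{-1}\tr V-\tfrac12z^{-2}\tr(H^2-H_0^2)+O(z^{-3}),\qquad z\to\infty,
\]
and $\tr(H^2-H_0^2)=2\bar p_0\tr V+\sum_nV(n)^2$, where $\bar p_0$ is the mean of $p_0$. Hence $V=0$.
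\end{proof}

\section{Applications to anisotropic differential operators}

For analytic $p_0$, the geometric condition in Theorem~\ref{thm-main} (2) is almost always satisfied. The next lemma is stated for both choices of $M$.

\begin{lem}\label{lem-rigid}
Let $p_0$ be real analytic on $M$, with a non-degenerate local extremum at $\xi_0$. Then almost every point of $M$ is curved. Moreover, $d\kappa\wedge dp_0\neq0$ almost everywhere, unless $M=\R^d$ and $p_0$ is a function of
\[
q(\xi)=\tfrac12(\xi-\xi_0)\cdot p_0''(\xi_0)(\xi-\xi_0).
\]
\end{lem}

\begin{proof}
We may assume that $\xi_0=0$ is a local minimum and $p_0(0)=0$. If $M=\T^d$, we regard $p_0$ as a periodic function on $\R^d$. The analytic function $\det B$ is non-zero in a punctured neighborhood of $0$, hence almost everywhere. By \eqref{eq-cramer}, the form $(\det B)^2d\kappa\wedge dp_0$ extends analytically to $\R^d$. So it is either non-zero almost everywhere or identically zero.

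Suppose that it is identically zero. For small $E>0$, the part of $\Sigma_E$ near $0$ is a connected convex surface whose points are curved, and $\kappa$ is constant on it. Its support function therefore has the form \eqref{eq-parallel}. Since $h(E,x)\to0$ as $E\to0$, we can normalize $k$ so that $h(E,x)=k(E)h_1(x)$. Thus these surfaces are dilations of each other. After dilation by $E^{-1/2}$ they converge to the ellipsoid $\{q=1\}$ as $E\to0$, and so they are level sets of $q$.

It follows that $dp_0\wedge dq=0$ near $0$, and by analyticity on all of $\R^d$. The level sets of $q$ are connected, because $d\geq2$. Hence $p_0$ is a function of $q$. If $p_0$ were periodic, it would vanish on the whole ellipsoid through a non-zero period $\gamma$. This is impossible, since $\gamma$ is a strict local minimum.
\end{proof}

\begin{thm}\label{thm-euclid}
Let $X=\R^d$, and let $p_0$ be as in Lemma~\ref{lem-rigid} and not a function of $q$. Suppose that $V\neq0$ has constant sign, or that $d\geq3$ and $V$ is a symbol which is not a Schwartz function. Then none of $W_+$, $W_-$, $S$ is bounded on $L^p(\R^d)$ for any $p\neq2$.
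\end{thm}

\begin{proof}
Otherwise $S=1$, by Theorem~\ref{thm-main} and Lemma~\ref{lem-rigid}. Every line is normal to a given compact hypersurface of $\R^d$ at some point, after a translation. So $S=1$ contradicts Lemma~\ref{lem-sign} or Lemma~\ref{lem-symbol}.
\end{proof}

\begin{example}
Let $0\leq V\in C_0^\infty(\R^3)$, $V\neq0$, and let
\[
H_0=-\Delta+\varepsilon(\partial_1^4+\partial_2^4+\partial_3^4).
\]
For $\varepsilon=0$ the wave operators are bounded on every $L^p(\R^3)$, by \cite{Ya1}. For every $\varepsilon>0$ they are bounded only for $p=2$.
\end{example}

\begin{example}
Let $p_0$ be a homogeneous polynomial of degree $m$ which is positive on $\R^d\setminus\{0\}$, and whose level sets are convex with non-zero curvature. By Euler's identity, $w=\xi/(mp_0)$ and $\kappa=(m-1)/(mp_0)$ solve \eqref{eq-kappa}. Hence Theorem~\ref{thm-converse} applies with $I=(0,\infty)$. It also applies to $p_0=(|\xi|^2+1)^{1/2}$ with $I=(1,\infty)$, since $\kappa$ is then radial.
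\end{example}

\section{Applications to lattice Hamiltonians}

On the torus, Lemma~\ref{lem-rigid} has no exceptional case.

\begin{thm}\label{thm-torus}
Let $X=\Z^d$, and let $p_0$ be real analytic with only non-degenerate critical points.
\begin{enumerate}
\item[{\rm(1)}] If one of $W_+$, $W_-$, $S$ is bounded on $\ell^p(\Z^d)$ for some $p\neq2$, then $S=1$.
\item[{\rm(2)}] Suppose that $V$ is rapidly decreasing, or satisfies {\rm(b)} or {\rm(c)} of Theorem~\ref{thm-lattice}. If $S=1$, then $V=0$.
\end{enumerate}
\end{thm}

\begin{proof}
The minimum of $p_0$ is non-degenerate. So (1) follows from Lemma~\ref{lem-rigid} and Theorem~\ref{thm-main}, applied with all admissible $\chi$.

Let $S=1$. In the case (b), $V$ has finite support by Lemma~\ref{lem-sign}. In the case (c), we take $\lambda$ slightly above the minimum of $p_0$. Then $\Sigma_\lambda$ contains a small closed convex surface, which has normals in all directions, and $V$ is rapidly decreasing by Lemma~\ref{lem-symbol}. In every case, Lemma~\ref{lem-det} now shows that $V=0$.
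\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lattice}]
The critical points of \eqref{eq-square} are the points of $\{0,\pi\}^d$, and they are non-degenerate. Hence Theorem~\ref{thm-torus} applies. The remaining case (a) is contained in Lemma~\ref{lem-det}.
\end{proof}

\begin{example}[A single impurity]
For the dispersion relation \eqref{eq-square} we have
\[
\frac1{\kappa(\xi)}=\sum_{j=1}^d\frac{\sin^2\xi_j}{\cos\xi_j}=\sum_{j=1}^d\frac1{\cos\xi_j}-(d-\lambda),\qquad\xi\in\Sigma_\lambda.
\]
For $d=1$ the same formula gives a function of $\lambda$ alone, so there is no conflict with Cuccagna's theorem. Let $d\geq2$ and $V=\beta\delta_0$, $\beta\neq0$. By \eqref{eq-S}, $S(\lambda)-1$ is a non-zero multiple of the projection onto the constant functions, for almost every $\lambda\in(0,2d)$. Therefore $W_\pm\chi(H_0)$ are unbounded on $\ell^p(\Z^d)$ for every $p\neq2$ and every non-zero real $\chi\in C_0^\infty((0,2d)\setminus\cT)$, however small $\beta$ and the support of $\chi$ may be.
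\end{example}

\begin{example}[Triangular lattice]
Let $d=2$ and
\[
p_0(\xi)=3-\cos\xi_1-\cos\xi_2-\cos(\xi_1+\xi_2).
\]
The critical points are the four points of $\{0,\pi\}^2$ and $\pm(2\pi/3,2\pi/3)$. The determinant of the Hessian is $3$ at the origin, $-1$ at the other three points of $\{0,\pi\}^2$, and $3/4$ at the last two points. So Theorem~\ref{thm-torus} applies. In particular, for every non-zero rapidly decreasing potential on the triangular lattice, the wave operators are bounded on $\ell^p$ only for $p=2$.
\end{example}

\end{document}
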